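# A Short Proof of Finite Menus in Screening with Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller designs a menu of qualities together with the information that buyers have about their values. Bergemann, Heumann and Morris (2026a) showed that every optimal mechanism is finite. We give a short, self-contained proof of this theorem.

An exact formula for the gain from pooling shows that the menu begins with a quality step of positive size, and that each step is at least as large as the one before. Since quality is bounded, there are finitely many steps. The proof uses no derivatives or virtual values, and it treats all value distributions at once.

JEL Classification: D42, D82, D83.

## 1 Introduction

### 1.1 Motivation

A seller who recommends products influences what buyers know as well as what they can buy. Bergemann, Heumann and Morris (2026a), henceforth BHM, study such a seller in the nonlinear pricing model of Mussa and Rosen (1978). Their main theorem says that every optimal mechanism induces finitely many expected values and sells finitely many items. It holds for every bounded distribution of values and every cost function that is monotone in the increasing convex order.

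We prove this theorem by climbing the menu from the bottom. Rank the buyers by expected value, and consider giving an interval of ranks a common signal and their average quality. This never raises cost, and its effect on revenue can be written exactly (Lemma 1). Two choices of the interval then suffice.

First, suppose that quality rises from zero without a jump. We pool the lowest buyers who are served, up to the cutoff that maximizes

$$
(\text{mass of buyers above the cutoff})\times(\text{value at the cutoff}-\text{mean value in the pool}).
$$

With this cutoff no increment of quality earns less, and the lowest increments earn strictly more. Thus the menu starts with a jump (Proposition 2).

Second, after a jump of size $\delta$, it pays to pool all buyers whose quality is within $\delta$ of the level just reached. Thus the next change in quality is a jump of at least $\delta$ (Proposition 3). Only finitely many such jumps fit below the highest feasible quality.

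### 1.2 Related Literature

The model and the theorem are due to BHM, whose results we number as in the arXiv version of March 2025. Their proof has three stages. A Taylor expansion on shrinking intervals is used to show that an optimal mechanism is discrete (their Proposition 3). Pooling two adjacent atoms shows that quality increments increase (their Proposition 4). Finally, a limit argument with discrete virtual values excludes an accumulation point at the bottom of the menu.

We take from BHM the quantile representation, the joint pooling of values and qualities, and the idea that growing increments bound the number of items. Our Proposition 3 is a version of their second stage that does not presuppose discreteness. The new ingredient is the choice of cutoff in Proposition 2, which allows us to drop their first and third stages. It also covers singular distributions without further work. These fall outside the Taylor expansion, because a strictly increasing function need not have a finite positive derivative anywhere.

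Bergemann and Pesendorfer (2007) obtained finite partitions earlier for optimal auctions, by bounding the number of signals and then relaxing the bound. Revenue curves in quantiles and the averaging of allocations go back to Myerson (1981) and Bulow and Roberts (1989). Kleiner, Moldovanu and Strack (2021) and Bergemann, Heumann and Morris (2026b) develop these tools through majorization, which we will not need. Balcan, Pagare and Singh (2026) use the finiteness of the menu to learn and compute approximately optimal mechanisms.

## 2 Model

### 2.1 Payoffs

There is a unit mass of buyers, with values $v$ drawn from an arbitrary distribution $F$ on a bounded interval $[v_l,v_h]\subset\mathbb R_+$. A buyer who pays $p$ for quality $q$ obtains $vq-p$. Products have qualities in $[q_l,q_h]$, where $0\le q_l\le q_h<\infty$. Quality $0$ stands for no purchase.

Supplying a distribution $G$ on $\{0\}\cup[q_l,q_h]$ costs $C(G)\in[0,\infty]$. The cost is monotone in the increasing convex order:

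$$
C(G')\le C(G)\quad\text{whenever}\quad \int\varphi\,dG'\le\int\varphi\,dG\ \text{ for all increasing convex }\varphi .
$$

Allowing infinite costs accommodates a fixed inventory, as in Loertscher and Muir (2022). We assume that some mechanism has finite cost.

### 2.2 Mechanism

A mechanism consists of an information structure and a menu. The information structure sends each buyer a possibly random signal $s$, from which she forms the expected value $\bar v=\mathbb E[v\mid s]$. The menu lists qualities $q$ and prices $P(q)$, and includes quality $0$ at price $0$.

The buyer selects an item $q(\bar v)$ that maximizes $\bar vq-P(q)$, with ties resolved as the seller prefers. Let $\bar F$ and $\bar G$ be the distributions of $\bar v$ and $q(\bar v)$. A mechanism is *optimal* if it maximizes

$$
\mathbb E\big[P(q(\bar v))\big]-C(\bar G).
$$

Like BHM, we adopt the convention that all buyers who make no purchase have the same expected value. Further information to them would be irrelevant to profit. None of the variations below involves these buyers.

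## 3 A First Example with Uniform Values

This section illustrates the choice of cutoff and is not used in the proof. Let values be uniform on $[0,1]$ and fully disclosed, and suppose that the seller serves the values above $a$. A unit increment of quality first bought by value $t$ sells at price $t$ to a mass $1-t$ of buyers. It therefore earns $t(1-t)$.

Now pool the interval $[a,b)$ with $b=(1+a)/2$, and give its members their average quality. An increment at $t\in[a,b)$ was held by a fraction $1-\theta$ of the pool, where $\theta=(t-a)/(b-a)$. So a share $1-\theta$ of it enters the pooled item, and sells at the price $(a+b)/2$ to a mass $1-a$. The remaining share becomes part of the upgrade sold at $b$. The revenue from the increment changes by

$$
(1-\theta)(1-a)\frac{a+b}{2}+\theta(1-b)b-t(1-t)=(b-t)^2>0 .
$$

Every increment in the pool earns more, whatever the quality schedule. The cutoff $b$ maximizes $(1-t)\big(t-\frac{a+t}{2}\big)$, which is the criterion described in the introduction.

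## 4 The Optimality of a Finite Menu

### 4.1 Finiteness of Optimal Mechanisms

**Theorem 1 (Finite Mechanisms; BHM).**
*In every optimal mechanism, $\bar F$ has finite support. In particular, finitely many items are sold.*

Section 4.2 records the standard expression for revenue, and Section 4.3 computes the gain from pooling. Sections 4.4 and 4.5 apply it to the first step of the menu and to the later steps.

### 4.2 Revenue in Quantiles

Let $V$ and $X$ be the right-continuous quantile functions of $\bar F$ and $\bar G$ on $[0,1)$. Thus the buyer of rank $t$ has expected value $V(t)$ and receives quality $X(t)$. We set $V(1)\triangleq V(1^-)$ and $X(0^-)\triangleq0$, so that the Stieltjes measure $dX$ has mass $X(0)$ at zero. We write $C(X)$ for $C(\bar G)$.

Call a pair $(V,X)$ of quantile functions *feasible* if:

- (a) $V$ describes the expected values under some information structure;
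- (b) $X$ takes values in $\{0\}\cup[q_l,q_h]$;
- (c) $X$ is constant on every interval $[s,t)$ on which $V$ is constant.

As in the example, an increment of quality at rank $t$ sells at the unit price $V(t)$ to a mass $1-t$. We therefore define

$$
R(V,X)\triangleq\int_{[0,1)}(1-t)V(t)\,dX(t).
$$

**Proposition 1 (Revenue in Quantiles).**
*Every mechanism induces a feasible pair $(V,X)$ and has revenue at most $R(V,X)$. Every feasible pair is induced by a mechanism with revenue equal to $R(V,X)$.*

The routine proof is in the Appendix. From now on, $(V,X)$ is the pair induced by an optimal mechanism. By Proposition 1, it maximizes $R-C$ over feasible pairs.

### 4.3 The Gain from Pooling

Fix $0\le a<b\le1$. For $t\in(a,1]$, define

$$
m(t)\triangleq\frac1{t-a}\int_a^tV(s)\,ds,\qquad \rho(t)\triangleq(1-t)\big(V(t)-m(t)\big).
$$

Here $m(t)$ is the mean value in the pool $[a,t)$, and $\rho$ is the criterion from the introduction. Write $\mu\triangleq m(b)$, and for $t\in[a,b)$ let

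$$
\theta=\theta(t)\triangleq\frac{t-a}{b-a},\qquad g(t)\triangleq\theta\rho(b)-(1-t)\big(V(t)-\mu\big).
$$

We will see that $g(t)$ is what a unit increment at rank $t$ gains when $[a,b)$ is pooled.

**Lemma 1 (Gain from Pooling).**
*Suppose that $X>0$ on $(a,b)$ and that $V$ is not constant on $[a,b)$. Then $g(a)>0$ and*

$$
\int_{[a,b)}g\,dX\le0. \tag{1}
$$

*Moreover, for all $t\in(a,b)$,*

$$
g(t)\ge\theta\big(\rho(b)-\rho(t)\big), \tag{2}
$$

$$
g(t)\ge-\theta\,g(a). \tag{3}
$$

**Proof.** Since $V$ is monotone, right-continuous and not constant on $[a,b)$, we have $V(a)<\mu<V(b)$. In particular, $g(a)=(1-a)(\mu-V(a))>0$.

Replace $V$ and $X$ on $[a,b)$ by their averages over that interval. The new pair is feasible. For (a), assign ranks to buyers, splitting atoms by an independent lottery. Disclose each rank outside $[a,b)$, and send one common signal on $[a,b)$. Condition (b) holds because the averaged qualities lie in $[q_l,q_h]$. Condition (c) holds because no rank outside the pool has expected value $\mu$. By Jensen's inequality, cost does not rise. Hence, by optimality, $R$ does not rise.

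By Fubini's theorem, the average quality in the pool is $X(a^-)+\int_{[a,b)}(1-\theta)\,dX$. Pooling thus moves a share $1-\theta$ of each increment $dX(t)$, $t\in[a,b)$, to rank $a$. It moves the remaining share to rank $b$, where it earns nothing if $b=1$. All other increments earn what they did before. The change in $R$ is therefore

$$
\int_{[a,b)}\Big[(1-\theta)(1-a)\mu+\theta(1-b)V(b)-(1-t)V(t)\Big]dX(t).
$$

The integrand equals $g(t)$, because

$$
1-t=(1-\theta)(1-a)+\theta(1-b). \tag{4}
$$

This proves (1).

For the two bounds, split the average $\mu$ at $t$. Since $V\ge V(t)$ on $[t,b)$,

$$
\mu\ge\theta\,m(t)+(1-\theta)V(t). \tag{5}
$$

Thus $V(t)-\mu\le\theta\big(V(t)-m(t)\big)$, which gives (2).

Since $m(t)\ge V(a)$, inequality (5) also gives $(1-\theta)(V(t)-\mu)\le\theta(\mu-V(a))$. Using $V(b)\ge V(t)$ and (4) first, we obtain

$$
g(t)\ge-(1-a)(1-\theta)\big(V(t)-\mu\big)\ge-\theta(1-a)\big(\mu-V(a)\big),
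$$

which is (3). ∎

### 4.4 Optimality of a Positive First Step

If $X\equiv0$, then nobody buys and $V$ is constant by our convention. Otherwise, let

$$
t_1\triangleq\inf\{t:X(t)>0\}<1 .
$$

**Proposition 2 (Positive First Step).**
*The lowest rank that is served receives a positive quality: $X(t_1)>0$.*

**Proof.** Put $a=t_1$ and suppose that $X(a)=0$. Since $X>0$ on $(a,1)$, neither $X$ nor, by (c), $V$ is constant on any interval $[a,t)$. Hence $\rho>0$ on $(a,1)$.

The function $\rho$ tends to zero at both ends of $(a,1)$. It is upper semicontinuous, because $V$ is nondecreasing and right-continuous. So it attains its maximum at some $b\in(a,1)$.

Apply Lemma 1 to $[a,b)$. By (2), $g\ge0$ on this interval. Since $g(a)>0$ and $g$ is right-continuous, $g>0$ on some interval $[a,c)$. That interval has $dX$-measure $X(c^-)>0$, which contradicts (1). ∎

### 4.5 Optimality of Growing Steps

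**Proposition 3 (Growing Steps).**
*Suppose that $X$ jumps by $\delta>0$ at $a$, and that $X\le X(a)+\delta$ on $[a,b)$. Then $V$ and $X$ are constant on $[a,b)$.*

**Proof.** If $V$ is not constant on $[a,b)$, then (1) and (3) give

$$
0\ge\int_{[a,b)}g\,dX\ge g(a)\Big(\delta-\int_{(a,b)}\theta\,dX\Big). \tag{6}
$$

The right side is positive, because $g(a)>0$, $\theta<1$, and $(a,b)$ has $dX$-measure at most $\delta$. This is a contradiction. So $V$ is constant, and by (c) so is $X$. ∎

**Proof of Theorem 1.** By Proposition 2, $X$ jumps at $t_1$ by some $\delta_1>0$. Given $t_k<1$ at which $X$ jumps by $\delta_k>0$, let

$$
t_{k+1}\triangleq\inf\{t:X(t)>X(t_k)+\delta_k\},
$$

with $t_{k+1}=1$ if the set is empty. Right-continuity gives $t_{k+1}>t_k$. By Proposition 3, $V$ and $X$ are constant on $[t_k,t_{k+1})$. If $t_{k+1}<1$, right-continuity also gives $X(t_{k+1})\ge X(t_k)+\delta_k$. Thus $X$ jumps at $t_{k+1}$ by some $\delta_{k+1}\ge\delta_k$.

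It follows that $k\delta_1\le X(t_k)\le q_h$ as long as $t_k<1$. Hence $t_{K+1}=1$ for some $K\le q_h/\delta_1$. The function $V$ is constant on each of the $K$ intervals $[t_k,t_{k+1})$. By our convention it is also constant on $[0,t_1)$. So $K$ items are sold, and $\bar F$ has at most $K+1$ points in its support. ∎

### 4.6 Two Consequences

The proof also yields the strict convexity of the menu, which is Proposition 4 of BHM. The quantitative form below is implicit in their Lemma 3. Let $f_k\triangleq t_{k+1}-t_k$ be the mass of buyers of item $k$.

**Corollary 1 (Convex Menus).**
*For all $k<K$, the quality steps satisfy $\delta_{k+1}\ge(1+f_{k+1}/f_k)\,\delta_k$.*

**Proof.** By (c), $V$ is not constant on $[t_k,t_{k+2})$, so (6) holds on this interval. The only increment in its interior is $\delta_{k+1}$, located where $\theta=f_k/(f_k+f_{k+1})$. Hence $\delta_k\le\theta\delta_{k+1}$. ∎

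The upper bound on values can also be dropped.

**Corollary 2 (Unbounded Values).**
*Theorem 1 holds for every distribution $F$ on $\mathbb R_+$ with finite mean.*

**Proof.** We have $(1-t)V(t)\le\int_t^1V(s)\,ds$, which is bounded and tends to zero as $t\to1$. So $R$ is finite, and $\rho$ still tends to zero at $1$. When $b=1$, read $(1-b)V(b)$ and $\rho(b)$ as zero in Lemma 1. The rest of the argument, including the Appendix, is unchanged. ∎

## 5 Conclusion

The finiteness of optimal menus follows from one formula for the gain from pooling and from the inequality (5) between averages. A well-chosen pool forces the menu to start with a jump, and each jump forces the next to be at least as large. The argument needs bounded quality and a finite mean value. Of the cost function, it needs only that averaging qualities is never more expensive.

## 6 Appendix

**Proof of Proposition 1.** For a pair $(V,X)$, let $p(t)\triangleq\int_{[0,t]}V\,dX$. By Fubini's theorem, $\int_0^1p(t)\,dt=R(V,X)$.

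Consider any mechanism. Adding the incentive constraints of two expected values shows that $q(\cdot)$ is nondecreasing. Hence $X$ is the right-continuous version of $q\circ V$, and conditions (a)–(c) follow. The two functions agree outside a countable set.

Take ranks $s_1<\dots<s_n=t$ outside that set. The buyer of rank $s_1$ weakly prefers her item to no purchase. Each later $s_i$ weakly prefers her item to that of $s_{i-1}$. Summing these inequalities gives

$$
P(X(t))\le V(s_1)X(s_1)+\sum_{i=2}^nV(s_i)\big(X(s_i)-X(s_{i-1})\big).
$$

Let $s_1$ and the mesh tend to zero. By the right-continuity of $V$ and bounded convergence, the right side tends to $p(t)$. Integrating over $t$ shows that revenue is at most $R(V,X)$.

Conversely, let $(V,X)$ be feasible, and use the information structure given by (a). For every initial interval $I$ of $[0,1)$ on which $V$ is bounded, including the empty one, offer the quality $\int_I dX$ at the price $\int_IV\,dX$. These qualities are admissible by (b). Since the intervals are nested, equal qualities have equal prices.

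A buyer with expected value $w$ obtains $\int_I(w-V)\,dX$ from the item indexed by $I$. This is maximized by any $I$ with

$$
\{V<w\}\subseteq I\subseteq\{V\le w\}.
$$

Every buyer therefore has a best item. For $w=V(t)$, one best item is $I=[0,t]$, which has quality $X(t)$ and price $p(t)$. By (c), $X(t)$ depends only on $V(t)$ outside a countable set of ranks. So there is an optimal choice rule with $q(V(t))=X(t)$ almost everywhere. It induces $(V,X)$ and yields revenue $\int_0^1p(t)\,dt=R(V,X)$. ∎

## References

Balcan, M.-F., T. Pagare and K. Singh (2026): "Learning to Price with Persuasion," arXiv:2608.16699.

Bergemann, D., T. Heumann and S. Morris (2026a): "Screening with Persuasion," *Journal of Political Economy*, 134(2), 570–625; arXiv:2212.03360.

Bergemann, D., T. Heumann and S. Morris (2026b): "Information Design and Mechanism Design: An Integrated Framework," arXiv:2601.17267.

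Bergemann, D. and M. Pesendorfer (2007): "Information Structures in Optimal Auctions," *Journal of Economic Theory*, 137, 580–609.

Bulow, J. and J. Roberts (1989): "The Simple Economics of Optimal Auctions," *Journal of Political Economy*, 97, 1060–1090.

Kleiner, A., B. Moldovanu and P. Strack (2021): "Extreme Points and Majorization: Economic Applications," *Econometrica*, 89, 1557–1593.

Loertscher, S. and E. Muir (2022): "Monopoly Pricing, Optimal Randomization, and Resale," *Journal of Political Economy*, 130, 566–635.

Mussa, M. and S. Rosen (1978): "Monopoly and Product Quality," *Journal of Economic Theory*, 18, 301–317.

Myerson, R. (1981): "Optimal Auction Design," *Mathematics of Operations Research*, 6, 58–73.
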